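\documentclass[showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}
\title{Bounds on the Casimir energy for thin mirrors with interacting matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive bounds on the Casimir energy of scalar and gauge fields
coupled to quantum matter on two zero-width mirrors, without expanding the
effective action of the mirrors in the vacuum field. For charged scalars and
for parity-preserving Dirac fermions at zero density, with any value of the
charge, we prove that the attraction energy never exceeds the one between
perfect conductors. For identical mirrors we also bound it from below, by an
explicit function of the exact reflection coefficient. In three spatial
dimensions, and for scale-invariant matter, this function is at least
$3\zeta(3)/4\simeq 0.90$ times the result of Lifshitz formula. For charged
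scalars with an arbitrary potential, Lifshitz formula is itself a lower bound
on the attraction. The inequalities are proved with a lattice regulator, and
are uniform in the cutoff, the volume and the temperature.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%% Introduction %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Most of what is known about the Casimir force between real bodies rests on
Lifshitz formula~\cite{lifshitz}, in which each body enters only through its
reflection coefficients. The formula is exact for linear media. Quantum
matter, however, is not linear: photons that reach a mirror also scatter off
each other. These processes contribute to the vacuum energy, and they are
missed by the formula even when the reflection coefficients are known exactly.

In this letter we study their effect on the zero-width mirrors of Fosco,
Lombardo and Mazzitelli~\cite{flm}, who expressed the Casimir energy in terms
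of the 1PI function of the vacuum field after truncating the effective action
at second order. We shall keep the whole effective action. The exact energy
${\mathcal E}$ is then no longer determined by the two-point function, but it
turns out to obey three inequalities. First, it lies above the energy of two
perfect mirrors, Eq.~(\ref{eq:first}). Second, for identical mirrors it lies
below an explicit negative functional of the exact reflection coefficient,
Eq.~(\ref{eq:second}). Third, for a smaller class of models it lies below the
Lifshitz value, Eq.~(\ref{eq:third}). We prove the first two for Dirac
fermions and all three for charged scalars, with no restriction on the
strength of the couplings.

For linear media, passivity is known to imply that the force cannot exceed
the one between perfect mirrors~\cite{ljr,hj}. Those arguments start from
Lifshitz formula, as do the calculations for graphene~\cite{bfgv,kmm} and the
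recent bounds for conducting sheets of Ref.~\cite{grushin}. Nonlinear mirrors
and media have been treated by expanding in the nonlinearity~\cite{fo,sk}.
Outside perturbation theory, the force between mirror images is known to be
attractive~\cite{kk,bachas}. Its magnitude for conformal boundaries has been
studied in Ref.~\cite{dkpw}, and a holographic bound on it has been
conjectured~\cite{miao}. We are not aware of a proven bound on that magnitude
for interacting mirrors in more than one spatial dimension. We will extend the
perfect-mirror bound on the energy to such mirrors, and turn the statement
about the sign into a quantitative one. The tools come from statistical
mechanics, and will be credited where they are used.

%%%%%%%%%%%%%%%%%%%%%%%% Scalar field %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let us begin with a real scalar field $\varphi$ in $d+1$ Euclidean dimensions,
with mirrors at $x_d=a_1\equiv 0$ and $x_d=a_2\equiv a$. We put the $d$
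coordinates parallel to the mirrors, time included, on a periodic cubic
lattice $\Lambda$ of unit spacing, whose sides are even and not smaller than
four. The number of sites is $V$. The coordinate $x_d$ remains continuous, and
the field is given a small mass $\mu>0$. Its free propagator is
\begin{equation}
G_0(k;x_d,x_d')=\frac{e^{-\kappa|x_d-x_d'|}}{2\kappa}\;,\qquad
\kappa^2=\mu^2+4\sum_{b=0}^{d-1}\sin^2\frac{k_b}{2}\;.
\end{equation}
It is convenient to describe the field on mirror $\alpha$ by the real vector
$u_\alpha=\sqrt{2\kappa}\,\varphi(\cdot,a_\alpha)$. In the free theory, whose
averages we denote by $\langle\ldots\rangle$, $u_1$ and $u_2$ are Gaussian,
with unit covariance and with cross-covariance
\begin{equation}
Q=e^{-\kappa a}\;,\qquad 0<Q<1\;.
\end{equation}
The integration over the matter on each mirror produces a weight
$F_\alpha(u_\alpha)=e^{-S_{eff}^{(\alpha)}}$, which we take to be bounded and
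translation invariant, with $\langle F_\alpha\rangle>0$. The Casimir energy
per unit area, with the self-energies subtracted, is
\begin{equation}\label{eq:defe}
{\mathcal E}=-\frac{1}{V}\ln{\mathcal Z}\;,\qquad
{\mathcal Z}=\frac{\langle F_1(u_1)F_2(u_2)\rangle}
{\langle F_1\rangle\langle F_2\rangle}\;.
\end{equation}
When the time extent of $\Lambda$ is kept finite, ${\mathcal E}$ is the free
energy at the corresponding temperature.

Instead of assuming that $S_{eff}$ is quadratic, we shall use two properties
of a single mirror, to be verified below for concrete models:
\begin{eqnarray}
&&F(u)\geq 0\quad\mbox{for all }u\;,\label{eq:pos}\\
&&D(h)\equiv\langle F(u+h)\rangle\leq D(0)\quad\mbox{for all }h\;.
\label{eq:dia}
\end{eqnarray}
The first one says that there is no sign problem. The second one says that an
external field cannot lower the free energy of the mirror, and we will refer
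to it as diamagnetism. By (\ref{eq:pos}), the field on an isolated mirror has
a probability distribution $dP(u)\propto F(u)e^{-u^2/2}du$. A shift of the
integration variable turns (\ref{eq:dia}) into
\begin{equation}\label{eq:gd}
\int dP(u)\,e^{h\cdot u}\leq e^{h^2/2}\;,
\end{equation}
which is the property known as Gaussian domination~\cite{fss}. Expanding it in
$h$, we see that $u$ has zero mean and that its covariance is at most one.
Thus we may write
\begin{equation}\label{eq:defr}
\int dP(u)\,u\,u^{T}=1-r\;,\qquad 0\leq r\leq 1\;.
\end{equation}
Translation invariance implies that $r$ commutes with $Q$.

The meaning of $r$ follows from the fact that
$\varphi(\cdot,x_d)-e^{-\kappa|x_d|}\varphi(\cdot,0)$ is independent of
$\varphi(\cdot,0)$ in the free theory, and is therefore unaffected by a mirror
at $x_d=0$. The full propagator in the presence of that mirror is then
\begin{equation}
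G(k;x_d,x_d')=\frac{1}{2\kappa}\Big[e^{-\kappa|x_d-x_d'|}
-r(k)\,e^{-\kappa(|x_d|+|x_d'|)}\Big]\;.
\end{equation}
Hence $r$ is the {\em exact\/} reflection coefficient at imaginary frequency.
Equivalently, $r=\tilde\lambda/(2\kappa+\tilde\lambda)$, where $\tilde\lambda$
is the 1PI function with all its radiative corrections. In this notation, the
Lifshitz and perfect-mirror energies are
\begin{equation}\label{eq:defl}
{\mathcal E}_L=\frac{1}{2V}\ln\det(1-r_1Q\,r_2Q)\;,\qquad
{\mathcal E}_P=\frac{1}{2V}\ln\det(1-Q^2)\;.
\end{equation}
The result of Ref.~\cite{flm} is the continuum form of ${\mathcal E}_L$, which
coincides with ${\mathcal E}$ when the weights are Gaussian.

To deal with general weights, we divide the free joint density of $u_1$ and
$u_2$ by the product of its marginals. This gives
\begin{equation}\label{eq:zm}
{\mathcal Z}=(P_1,P_2)\equiv\int dP_1(u_1)\,dP_2(u_2)\,M(u_1,u_2)\;,
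\end{equation}
where $M$ is the Mehler kernel,
\begin{equation}\label{eq:mehler}
M=\frac{\exp\big(-\frac12u_1\cdot Tu_1-\frac12u_2\cdot Tu_2
+u_1\cdot Bu_2\big)}{\det(1-Q^2)^{1/2}}\;,\qquad
T=\frac{Q^2}{1-Q^2}\;,\quad B=\frac{Q}{1-Q^2}\;.
\end{equation}
Since $Q(1+T)=B$ and $Q^2(1+T)=T$, the exponent may be rearranged as
\begin{equation}
-\tfrac12(u_1-h)\cdot T(u_1-h)+h\cdot u_1-\tfrac12h^2\;,\qquad h=Qu_2\;.
\end{equation}
The first term is not positive, and can be dropped to obtain an upper bound.
By (\ref{eq:gd}), the exponential of the other two has an average over $u_1$
not larger than one, whatever the value of $u_2$. Therefore
${\mathcal Z}\leq\det(1-Q^2)^{-1/2}$, that is,
\begin{equation}\label{eq:first}
{\mathcal E}\;\geq\;{\mathcal E}_P\;.
\end{equation}
Note that the mirrors may be different, and that only one of them has to be
diamagnetic.

We now look for a bound in the opposite direction, for identical mirrors,
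$P_1=P_2=P$. Since $B>0$, the power series of $e^{u_1\cdot Bu_2}$ shows that
$M$ is a positive semidefinite kernel. The Cauchy--Schwarz inequality then
gives
\begin{equation}\label{eq:cs}
{\mathcal Z}\geq\frac{(P,P')^2}{(P',P')}
\end{equation}
for any trial distribution $P'$. Let us work in a basis where $r$ and $Q$ are
diagonal, and choose $P'$ to be Gaussian with covariance $1-s$, where $s$ is
diagonal and $0\leq s\leq 1$. In the free theory, $u_1$ equals $Qu_2$ plus an
independent Gaussian of covariance $1-Q^2$. If $u_2$ is drawn from $P'$, then
$u_1$ has covariance $1-sQ^2$, so that
\begin{equation}
\int dP'(u_2)\,M(u_1,u_2)=\det(1-sQ^2)^{-1/2}\,e^{-\frac12u_1\cdot t\,u_1}\;,
\qquad t=\frac{sQ^2}{1-sQ^2}\;.
\end{equation}
One more Gaussian integration yields $(P',P')=\det(1-s^2Q^2)^{-1/2}$. For
$(P,P')$ we use Jensen's inequality, as in Feynman's variational
method~\cite{feynman}. Together with (\ref{eq:defr}), it gives
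\begin{equation}
(P,P')\geq\det(1-sQ^2)^{-1/2}\,e^{-\frac12{\rm tr}[t(1-r)]}\;.
\end{equation}
We insert these results in (\ref{eq:cs}) and note that
$(1-s^2Q^2)/(1-sQ^2)^2=1+2t-t^2/T$. Each eigenvalue of $t$ can be chosen
freely between $0$ and $T$. Labelling the modes by $j$, we arrive at
\begin{equation}\label{eq:second}
{\mathcal E}\;\leq\;{\mathcal E}_V\equiv-\frac1V\sum_j w(r_j,Q_j)\;,
\end{equation}
with
\begin{equation}\label{eq:defw}
w(r,Q)=\max_{0\leq t\leq T}\Big[\frac12\ln\Big(1+2t-\frac{t^2}{T}\Big)
-(1-r)\,t\Big]\;.
\end{equation}
The bracket is concave in $t$, with slope $r\geq0$ at $t=0$ and $r-1\leq0$ at
$t=T$, so its stationary point belongs to the interval. The substitution
$t=T-Bc$, with $B^2=T(1+T)$, leads to
\begin{eqnarray}
w&=&-\tfrac12\ln(1-Q^2)-(1-r)T
+\max_{|c|<1}\big[(1-r)Bc+\tfrac12\ln(1-c^2)\big]\label{eq:wc}\\
&=&-\tfrac12\ln(1-Q^2)-(1-r)T+\frac{R-1}{2}-\frac12\ln\frac{R+1}{2}\;,
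\qquad R=\sqrt{1+4(1-r)^2B^2}\;.\label{eq:wclosed}
\end{eqnarray}

Let us compare $w$ with the Lifshitz contribution of the same mode,
$\ell(r,Q)=-\frac12\ln(1-r^2Q^2)$. We have $w\leq\ell$, because
(\ref{eq:second}) applies in particular to Gaussian weights. Both functions
vanish at $r=0$, and $\partial_rw$ equals the maximizing value of $t$. That
value satisfies
\begin{equation}
r=\frac{t(1+2T)-t^2}{T(1+2t)-t^2}\leq\frac{t(1+2T)}{T(1+2t)}\;,
\end{equation}
where the inequality holds because $t\leq T$. Solving for $t$, we get
$\partial_rw\geq rQ^2/(1+Q^2-2rQ^2)$, and hence
\begin{equation}
\partial_r(\ell-w)\leq\frac{r\,(1-r)^2\,Q^4}{(1-r^2Q^2)(1+Q^2-2rQ^2)}
\leq\frac{r\,Q^4}{1+Q^2}\;.
\end{equation}
In the last step we used $1-r^2Q^2\geq1-r$ and
$1+Q^2-2rQ^2\geq(1-r)(1+Q^2)$. Integrating over $r$, and recalling that
$\ell\geq r^2Q^2/2$,
\begin{equation}\label{eq:compare}
0\leq\ell-w\leq\frac{r^2Q^4}{2(1+Q^2)}\leq\frac{Q^2}{1+Q^2}\,\ell\;.
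\end{equation}
Thus $|{\mathcal E}|\geq|{\mathcal E}_L|/2$ for any $r(k)$.

None of these inequalities involves the regulators explicitly. We may take the
infinite-volume limit, and then send $\mu$ and the lattice spacing to zero,
tuning the matter couplings in any way. At zero temperature $V^{-1}\sum_j$
becomes $\int d^dk/(2\pi)^d$, and $\kappa$ becomes $|k|$. The bound
(\ref{eq:first}) holds for every limit point of ${\mathcal E}$. All the
summands are dominated by $\ell(1,Q)$, so the same is true of the bounds that
contain $r(k)$, provided this function converges.

In that limit the factor $1/2$ can often be improved. Suppose that $r$ does
not decrease with $\kappa$ along any ray in momentum space, as is the case for
scale-invariant matter. Since $Q^2/(1+Q^2)$ decreases with $\kappa$,
Chebyshev's integral inequality for the weight $\kappa^{d-1}Q^2$ gives
\begin{equation}
\int_0^\infty d\kappa\,\kappa^{d-1}\frac{r^2Q^4}{1+Q^2}\leq
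[1-\eta(d)]\int_0^\infty d\kappa\,\kappa^{d-1}r^2Q^2\;,\qquad
\eta(d)=\sum_{m=1}^\infty\frac{(-1)^{m-1}}{m^d}\;,
\end{equation}
where the constant is found by expanding in $Q^2$ with $r=1$. From
(\ref{eq:compare}) we then obtain
\begin{equation}\label{eq:eta}
|{\mathcal E}|\geq\eta(d)\,|{\mathcal E}_L|\;,\qquad
\eta(3)=\tfrac34\zeta(3)=0.9015\ldots
\end{equation}

A different estimate, valid for any $r(k)$, follows by taking $t=T$ in
(\ref{eq:defw}). Both ${\mathcal E}$ and ${\mathcal E}_L$ lie between
${\mathcal E}_P$ and ${\mathcal E}_V$, and so
\begin{equation}\label{eq:good}
|{\mathcal E}-{\mathcal E}_L|\leq{\mathcal E}_V-{\mathcal E}_P
\leq\frac1V\,{\rm tr}\big[(1-r)T\big]\;.
\end{equation}
The quadratic approximation was motivated in Ref.~\cite{flm} by the smallness
of the field on a good mirror. Eq.~(\ref{eq:good}) proves that expectation,
with an error controlled by the variance $1-r$ alone.

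For some models the sign of ${\mathcal E}-{\mathcal E}_L$ can be determined as
well. Assume that each mirror satisfies, besides (\ref{eq:pos}),
\begin{eqnarray}
&&F(u)=\int dm(\xi)\,e^{i\xi\cdot u}\;,\quad
\mbox{with $m$ a finite positive measure}\;,\label{eq:ft}\\
&&F(p+q)\,F(p-q)\quad\mbox{is a positive semidefinite kernel in }(p,q)\;.
\label{eq:gin}
\end{eqnarray}
Condition (\ref{eq:ft}) implies (\ref{eq:dia}), since it makes $D$ the Fourier
transform of the positive measure $e^{-\xi^2/2}dm$. Let $\nu$ be that measure
normalized to one; it is even, because $F$ is real. Performing the Gaussian
averages first, we find
\begin{equation}\label{eq:dual}
{\mathcal Z}=\int d\nu_1(\xi_1)\,d\nu_2(\xi_2)\,e^{\xi_1\cdot Q\xi_2}\;,\qquad
\int d\nu(\xi)\,e^{h\cdot\xi}=e^{h^2/2}\,\Phi(h)\;,
\end{equation}
where $\Phi(h)=\int dP\,e^{ih\cdot u}$, which is therefore positive.

To bound $\Phi$ from below, we adapt an argument given by Regev and
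Stephens-Davidowitz for Gaussian measures on lattices~\cite{rsd} (see
also~\cite{ahps}). Take two independent copies, $u=p+q$ and $u'=p-q$, both
distributed according to $P$. The density of $(p,q)$ is proportional to
$F(p+q)F(p-q)e^{-p^2}e^{-q^2}$. By (\ref{eq:gin}), the average of
$f(p)\overline{g(q)}$ defines a positive semidefinite product $[f,g]$. For
$f(p)=e^{2ih\cdot p}$ we have $[f,1]=\Phi(h)^2$, $[f,f]=\Phi(2h)$ and
$[1,1]=1$. The Cauchy--Schwarz inequality gives $\Phi(2h)\geq\Phi(h)^4$, and
by iteration
\begin{equation}
\Phi(h)\geq\lim_{N\to\infty}\Phi(2^{-N}h)^{4^N}=e^{-\frac12h\cdot(1-r)h}\;.
\end{equation}
In other words, $\int d\nu\,e^{h\cdot\xi}\geq e^{\frac12h\cdot rh}$. We apply
this to $\nu_2$ in (\ref{eq:dual}), linearize the resulting exponent with an
auxiliary Gaussian vector $z$ of unit covariance, and apply it again to
$\nu_1$:
\begin{equation}
{\mathcal Z}\geq\int d\nu_1\,e^{\frac12\xi_1\cdot Qr_2Q\xi_1}
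=\Big\langle\int d\nu_1\,e^{\xi_1\cdot Qr_2^{1/2}z}\Big\rangle_z
\geq\Big\langle e^{\frac12z\cdot r_2^{1/2}Qr_1Qr_2^{1/2}z}\Big\rangle_z\;.
\end{equation}
The last average is $\det(1-r_1Qr_2Q)^{-1/2}$. For this class of mirrors,
identical or not, we conclude that
\begin{equation}\label{eq:third}
{\mathcal E}_P\;\leq\;{\mathcal E}\;\leq\;{\mathcal E}_L\;.
\end{equation}

Simple scalar examples are provided by a local potential $U(\varphi)$ on the
mirror, as in Ref.~\cite{fo}. If $U$ is even and convex, then $D(h)$ is even
and log-concave, because marginals of log-concave functions are
log-concave~\cite{prekopa}. Its maximum is then at $h=0$, and
(\ref{eq:first}) and (\ref{eq:second}) apply. If $U=-U_0\cos g\varphi$ with
$U_0\geq0$, both (\ref{eq:ft}) and (\ref{eq:gin}) follow by expanding the
exponential and using $\cos(\alpha+\beta)+\cos(\alpha-\beta)
=2\cos\alpha\cos\beta$, so that (\ref{eq:third}) applies too.

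%%%%%%%%%%%%%%%%%%%%%%%% Gauge field %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We turn now to an Abelian gauge field, with the noncompact Maxwell action and
a Proca mass $\mu$. The parallel components live on the links of $\Lambda$,
$A_{xy}=-A_{yx}$, and $A_d$ lives on its sites. In the free action, the
divergence-free part of the link field decouples from its gradient part and
from $A_d$. It has the propagator $G_0$, with $d-1$ components for each
$k\neq0$. The weight $F(A)$ is gauge invariant, and so depends on that part
only. All the previous results thus hold unchanged, the sums over modes now
including the polarizations. What remains is to verify their hypotheses.

Consider first a charged scalar $\rho_xe^{i\theta_x}$, for which
\begin{equation}\label{eq:higgs}
F(A)=\int\prod_xd\tau(\rho_x)\,d\theta_x\,
\exp\Big[\sum_{\langle xy\rangle}J_{xy}\,\rho_x\rho_y
\cos(\theta_x-\theta_y+eA_{xy})\Big]\;.
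\end{equation}
Here $J_{xy}\geq0$ depends only on the direction of the link. The positive
measure $\tau$ on $[0,\infty)$ contains the potential, and is arbitrary except
for $F(0)<\infty$. This includes normal, critical and superconducting films.
Clearly $F\geq0$. Expanding in powers of
$e^{\pm i(\theta_x-\theta_y+eA_{xy})}$ and integrating over the angles gives
(\ref{eq:ft}), which is the usual proof of diamagnetism for bosons~\cite{bfs}.

For (\ref{eq:gin}) we use Ginibre's duplicate variables~\cite{ginibre}. In
$F(p+q)F(p-q)$ we write the two sets of angles as $\theta=\alpha+\beta$ and
$\theta'=\alpha-\beta$, with $\alpha_x$ and $\beta_x$ uniform on the circle.
Each link contributes to the exponent $J_{xy}$ times
\begin{equation}
X^+_{xy}\cos\alpha_{xy}\cos\beta_{xy}-X^-_{xy}\sin\alpha_{xy}\sin\beta_{xy}\;,
\qquad X^\pm_{xy}=\rho_x\rho_y\pm\rho'_x\rho'_y\;,
\end{equation}
where $\alpha_{xy}=\alpha_x-\alpha_y+ep_{xy}$ and
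$\beta_{xy}=\beta_x-\beta_y+eq_{xy}$. The modulus of each sum of the two terms'
absolute values is at most $X^+_{xy}$, so the exponential can be expanded and
integrated term by term. Every term is a positive constant times
\begin{equation}
(-1)^{\sum n_{xy}}\,I\;g(p)\,g(q)\;,\qquad
I=\int\prod_xd\tau(\rho_x)\,d\tau(\rho'_x)\prod_{\langle xy\rangle}
(X^+_{xy})^{m_{xy}}(X^-_{xy})^{n_{xy}}\;,
\end{equation}
with the same real function $g$ of $p$ and of $q$. The exchange
$\rho\leftrightarrow\rho'$ shows that $I=0$ when $\sum n_{xy}$ is odd.
Moreover, $X^\pm_{xy}$ are polynomials with positive coefficients in the
variables $\rho_x+\rho'_x$ and $\rho_x-\rho'_x$. At each site, a monomial in
these variables has a vanishing integral if it is odd in $\rho_x-\rho'_x$, and
a nonnegative one otherwise. Hence $I\geq0$, and (\ref{eq:gin}) follows. The
three inequalities thus hold for the model (\ref{eq:higgs}). They also hold
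for several such fields coupled through $A$, since (\ref{eq:pos}),
(\ref{eq:ft}) and (\ref{eq:gin}) are preserved under products.

For Dirac matter we use $n$ staggered fields, with
\begin{equation}\label{eq:dirac}
F(A)=\int\prod_xd\tau(\sigma_x)\,\big[\det(\sigma+K)\big]^n\;,\qquad
K_{xy}=\tfrac12v_b\,s_{xy}\,e^{ieA_{xy}}\;,
\end{equation}
for neighbouring sites $x,y$ in the direction $b$. The constants $v_b>0$ allow
for a Fermi velocity different from that of light. The signs $s_{xy}=-s_{yx}$
are the staggered ones, with antiperiodic boundary conditions. Their product
is $-1$ around every plaquette and along every straight line that winds around
$\Lambda$. This fixes them up to sign changes of the fields, which do not
affect $F$. Either $\sigma_x$ is a constant mass, possibly zero, and $n$ is
arbitrary, or $\tau$ is any probability measure with finite moments and $n$ is
even. The second option includes the Gross--Neveu interaction. For $d=3$ each
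staggered field describes one four-component fermion~\cite{bb}, so this is a
regularization of the parity-preserving model of Ref.~\cite{flm}. For $n=2$ it
gives the Dirac model of neutral graphene.

The matrix $K$ is anti-Hermitian and anticommutes with the parity
$(-1)^{\sum_bx_b}$ of the sites. Thus $\sigma+K$ is similar to its adjoint,
and its determinant is real. For constant $\sigma$ the eigenvalues come in
pairs $\sigma\pm i\omega$, and the determinant is nonnegative. In both cases
(\ref{eq:pos}) holds.

The representation (\ref{eq:ft}) is not available for fermions, and we shall
obtain (\ref{eq:dia}) from reflection positivity. The method is the one used
for fermions in an external field by Brydges, Fr\"ohlich and Seiler~\cite{bfs}
and by Lieb~\cite{lieb}, in the form given in Ref.~\cite{mn}. Here it has to
accommodate a fluctuating gauge field, whose action on the mirror is nonlocal.
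To this end we write its covariance as
\begin{equation}
\frac{1}{2\kappa}=\frac1\pi\int_0^\infty\frac{dk_d}{\kappa^2+k_d^2}\;,
\end{equation}
and approximate the integral by finite sums with positive weights. Since $F$
is bounded and continuous, it suffices to prove (\ref{eq:dia}) for those sums.
We may thus assume that $A$ is a sum of finitely many independent Proca fields
on $\Lambda$, each with a local action
$[(\nabla\times A)^2+m^2A^2]/(2\gamma)$, where $m,\gamma>0$.

Let us cut $\Lambda$ into two equal halves, by a pair of planes that bisect
links in some direction $b$, and let $\vartheta$ be the reflection that
exchanges the halves. We denote by $A_c$ the field on the cut links, by $A_L$
the field on the left half, and by $A_R$ the field on the right half, carried
to the left one by $\vartheta$. Place the halves at $0\leq x_b<L_b/2$ and
$L_b/2\leq x_b<L_b$, and list $b$ first in the staggered phases. Then
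$s_{x,x+\hat b}=1$, except on the links that close the torus, where it is
$-1$. In the other directions, $s$ is $(-1)^{x_b}$ times a sign independent of
$x_b$. It follows that $s_{x,\vartheta x}=1$ on the cut links, for $x$ on the
left, and that $s_{\vartheta x,\vartheta y}=-s_{xy}$ on all the other links.
Therefore
\begin{equation}
\sigma+K=\begin{pmatrix}N_L&C\\-C^\dagger&N_R^\dagger\end{pmatrix}\;,
\end{equation}
where $N_L$ and $N_R$ are the same matrix function, evaluated at
$(\sigma_L,A_L)$ and at $(\sigma_R,A_R)$. The matrix $C$ is diagonal, equal to
$\frac12v_be^{ieA_c}$ on the sites next to the cut and to zero elsewhere. The
Schur complement and the Cauchy--Binet formula give
\begin{eqnarray}
\det(\sigma+K)&=&\det N_L\;\overline{\det N_R}\;
\det\big[1+(N_R^{-1})^\dagger C^\dagger N_L^{-1}C\big]\nonumber\\
&=&\sum_{|I|=|J|}\overline{C_I}\,C_J\;\Delta_{IJ}(N_L)\,
\overline{\Delta_{IJ}(N_R)}\;.
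\end{eqnarray}
Here $I$ and $J$ are sets of sites next to the cut,
$C_I=\prod_{x\in I}C_{xx}$, and
$\Delta_{IJ}(N)=\det N\,\det[(N^{-1})_{IJ}]$. The latter is a minor of $N$ up
to a sign, so the last expression is valid for singular matrices too. Raising
it to the power $n$ and integrating over $\sigma$, we obtain a finite sum
\begin{equation}\label{eq:split}
F(A)=\sum_ie^{iq_i\cdot A_c}\,f_i(A_L)\,\overline{f_i(A_R)}\;,
\end{equation}
with real vectors $q_i$ and bounded functions $f_i$.

Next we show that, for every real $q$, the form
\begin{equation}
\{f,g\}_q=\big\langle e^{iq\cdot A_c}f(A_L)\,\overline{g(A_R)}\big\rangle
\end{equation}
is positive semidefinite. For one Proca field, the action is
\begin{equation}
S(A_L)+S(A_R)+\frac{1}{2\gamma}\big[(Y+\nabla A_c)^2+m^2A_c^2\big]\;,
\end{equation}
where $Y$ is $A_L-A_R$ on the links within the layers next to the cut, and
$\nabla$ is the gradient along those layers. The integral over $A_c$,
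including the factor $e^{iq\cdot A_c}$, leaves a function of $Y$ whose Fourier
transform is proportional to
\begin{equation}
\exp\Big[-\frac{\gamma}{2}\,p^2-\frac{\gamma}{2m^2}\,(q+\nabla^Tp)^2\Big]>0\;.
\end{equation}
That function is therefore a positive semidefinite kernel in $(A_L,A_R)$. For
several Proca fields we get a product of such kernels, which has the same
property.

Now let $h$ be any external link field. A gauge transformation makes it vanish
on the cut links. By (\ref{eq:split}), $D(h)$ is then
$\sum_i\{f_i(\cdot+h_L),f_i(\cdot+h_R)\}_{q_i}$, and the Cauchy--Schwarz
inequality yields
\begin{equation}\label{eq:rp}
D(h)^2\leq D(h^L)\,D(h^R)\;.
\end{equation}
The field $h^L$ ($h^R$) consists of the left (right) half of $h$ and its
mirror image, and vanishes on the cut links.

The function $D$ is continuous and periodic in each link variable, so it
attains its maximum. Call a plaquette, or a straight winding line, nontrivial
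if the circulation of $eh$ along it is not a multiple of $2\pi$. Among the
maximizers, choose one with the smallest number ${\mathcal N}(h)$ of
nontrivial loops. If ${\mathcal N}(h)>0$, we cut through one of them. By
(\ref{eq:rp}), $h^L$ and $h^R$ are also maximizers. In both of them every loop
that crosses the cut is trivial, by reflection symmetry, while the loops
contained in the retained half are duplicated. Thus
${\mathcal N}(h^L)+{\mathcal N}(h^R)<2{\mathcal N}(h)$, contradicting the
choice of $h$. Hence ${\mathcal N}(h)=0$, which means that $e^{ieh}$ is a pure
gauge and that the maximum is $D(0)$. This proves (\ref{eq:dia}), and with it
(\ref{eq:first}) and (\ref{eq:second}), for the model (\ref{eq:dirac}).

Let us apply these results to the case $d=3$ at zero temperature. In any
continuum limit of (\ref{eq:higgs}) or (\ref{eq:dirac}), and for any pair of
such mirrors,
\begin{equation}
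{\mathcal E}\geq-\frac{\pi^2}{720\,a^3}\;.
\end{equation}
Suppose further that the mirrors are identical, and that the limit is Lorentz
and scale invariant, as in the massless Dirac model of Ref.~\cite{flm}. Then
$r$ is a constant, common to both polarizations, and
${\mathcal E}=-{\mathcal C}/a^3$. The quadratic approximation gives
${\mathcal C}={\rm Li}_4(r^2)/(8\pi^2)$, with $r=[1+16/(ne^2)]^{-1}$ at one
loop. In terms of the exact $r$, the full theory satisfies
\begin{equation}\label{eq:final}
\frac{3\zeta(3)}{4}\,\frac{{\rm Li}_4(r^2)}{8\pi^2}\;\leq\;
\frac{1}{\pi^2}\int_0^\infty dx\,x^2\,w(r,e^{-x})\;\leq\;{\mathcal C}
\;\leq\;\frac{\pi^2}{720}\;,
\end{equation}
with $w$ given by (\ref{eq:wclosed}), for all $n$ and $e$. Besides,
(\ref{eq:good}) becomes
\begin{equation}
\Big|\,{\mathcal C}-\frac{{\rm Li}_4(r^2)}{8\pi^2}\Big|\leq
\frac{\zeta(3)}{4\pi^2}\,(1-r)\;.
\end{equation}
Since the pressure is $-3{\mathcal C}/a^4$, these are also bounds on the
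force. For a scale-invariant film of charged scalars, (\ref{eq:third})
replaces the factor $3\zeta(3)/4$ by one.

%%%%%%%%%%%%%%%%%%%%%%%% Optimality %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Finally, we ask whether the interval between ${\mathcal E}_P$ and
${\mathcal E}_V$ could be narrowed. All we used about the mirror to derive it
is that $P$ is a translation-invariant probability measure obeying
(\ref{eq:gd}) and (\ref{eq:defr}). Within that class it cannot. To see this,
consider the scalar field with fixed $\mu$ and lattice spacing, prescribe a
continuous even function $0\leq r(k)\leq1$, and let $V\to\infty$.

Take first a mixture of the Gaussian of covariance $1-r$ and a point mass at
$u=0$, the latter with probability $1/V$. This measure obeys (\ref{eq:gd}),
and its covariance tends to $1-r$. However,
${\mathcal Z}\geq V^{-2}M(0,0)$, so that ${\mathcal E}\to{\mathcal E}_P$. It
mimics a mirror on the verge of a first-order transition to a perfectly
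screening phase, which the presence of the other mirror is enough to trigger.

For the opposite end, divide the Brillouin zone into cells, symmetric under
$k\to-k$, in which $r$ and $Q$ vary by less than $\delta$. In a cell with $N$
real modes, let $u$ be uniform on the sphere $u^2=N(1-r)$, independently of
the other cells. The even moments of $h\cdot u$ do not exceed those of the
Gaussian with the same covariance, so (\ref{eq:gd}) holds. Up to
$O(N\delta)$ in the exponent, the cell contributes to ${\mathcal Z}$ the
factor
\begin{equation}
(1-Q^2)^{-N/2}\,e^{-N(1-r)T}\;
\frac{\int_{-1}^1dc\,(1-c^2)^{(N-3)/2}\,e^{N(1-r)Bc}}
{\int_{-1}^1dc\,(1-c^2)^{(N-3)/2}}\;,
\end{equation}
where $c$ is the cosine of the angle between $u_1$ and $u_2$. By Laplace's
method, its logarithm divided by $N$ tends to (\ref{eq:wc}). Letting
$\delta\to0$, we get ${\mathcal E}\to{\mathcal E}_V$. As
$w/\ell\to1/(1+Q^2)$ for $r\to0$, the constant $\eta(d)$ in (\ref{eq:eta}) is
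also the best possible. We do not claim that these two measures arise from
local matter actions.

%%%%%%%%%%%%%%%%%%%%%%%% Conclusions %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We end with some remarks on the scope of the results. They hold at every value
of the cutoff, but they do not establish the existence of a continuum limit,
nor do they determine the value of $r$. For poor mirrors the interval in
(\ref{eq:final}) is wide, and the first example above shows that a better
upper bound on the attraction requires information beyond the reflection
coefficient. Diamagnetism cannot simply be dropped, since Gaussian weights
with $r<-1$ are positive and attract more strongly than perfect mirrors.
Mirrors that break parity, and fermions at finite density, generally have
complex weights and are not covered. We have also left open whether the
inequality ${\mathcal E}\leq{\mathcal E}_L$ extends to Dirac matter. In that
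case, what has been shown is that the nonlinear response of a scale-invariant
mirror cannot reduce the attraction by more than ten percent.

\end{document}
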